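# Rokhlin dimension is detected by ideals and traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sureshkumar and Vaidyanathan proved that an action of an exact residually finite group with finite Rokhlin dimension separates ideals in the crossed product by every subgroup. We strengthen the conclusion to separation of all lower semicontinuous traces, and we prove a converse. An amenable action $\alpha$ of a residually finite group on a separable nuclear C\*-algebra has this separation property if and only if $\alpha\otimes\mathrm{id}_{\mathcal Z}$ has finite Rokhlin dimension. The dimension is then at most one, which is optimal. Ideal separation is characterized in the same way, with $\mathcal O_\infty$ in place of $\mathcal Z$. The algebra need not be simple or unital.

## 1. Introduction

Groups are countable and discrete, ideals are closed, and unmarked tensor products are minimal. We write $\mathcal Z$ for the Jiang–Su algebra. We write $\dim_{\rm Rok}$ for the Rokhlin dimension of Szabó, Wu and Zacharias [SWZ], without commuting towers.

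### Previous results

Let an exact residually finite group $G$ act on $A$ with finite Rokhlin dimension. Sureshkumar and Vaidyanathan [SV, Theorem 5.6] proved that $A$ *separates ideals* in $A\rtimes_rH$ for every subgroup $H$: each ideal is $I\rtimes_rH$ for an invariant ideal $I$ of $A$. Liao [L] had proved an analogous statement for tracial states when $G=\mathbb Z$.

Results in the opposite direction, which derive finite Rokhlin dimension from freeness or outerness, concern commutative or simple algebras.

* Free actions of suitable groups, such as finitely generated nilpotent groups, on finite-dimensional spaces have finite Rokhlin dimension [SWZ].
* Outer actions of amenable residually finite groups on Kirchberg algebras have Rokhlin dimension at most $1$ ([Sz], extending [BEMSW]).
* Let $A$ be simple, separable, unital, nuclear and stably finite, and let $G$ be amenable and residually finite. Assume that the orbits in $T(A)$ have uniformly bounded finite size. Gardella, Hirshberg and Vaccaro [GHV] showed that $\alpha$ is strongly outer if and only if $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})\le2$.
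* For such algebras, Gardella's recent Bernoulli absorption theorem [G2, Corollary B], combined with [GHV], removes the assumption on orbits. The resulting bound is still $2$.

### New results

A *trace* on a C\*-algebra $B$ is a lower semicontinuous, additive, positively homogeneous map $\tau:B_+\to[0,\infty]$ with $\tau(b^*b)=\tau(bb^*)$. We say that $A$ *separates traces* in $A\rtimes_rH$ if any two traces that agree on $A_+$ are equal. An ideal $J$ gives a trace equal to $0$ on $J_+$ and $\infty$ elsewhere. So separation of traces implies separation of ideals.

For a factor $M$, let $\mathcal K(M)$ be the norm-closed ideal generated by the finite projections. Call an automorphism $\theta$ of a separable C\*-algebra $A$ *residually strongly outer* if the following hold.

* **(O1)** It is properly outer on $A/I$ for every $\theta$-invariant ideal $I\neq A$.
* **(O2)** If $\pi$ is a factor representation with $\pi(A)\cap\mathcal K(\pi(A)'')\ne0$, then no unitary $U\in\pi(A)''$ satisfies $\pi\circ\theta=\operatorname{Ad}U\circ\pi$.

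**Theorem A.** *Let $\alpha$ be an amenable action of a residually finite group $G$ on a separable nuclear C\*-algebra $A$. (Every action of an amenable group is amenable.) The following are equivalent.*

1. $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})\le1$.
2. $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})<\infty$.
3. *$A$ separates traces in $A\rtimes_rH$ for every subgroup $H$.*
4. *$A$ separates traces in $A\rtimes_rH$ for every cyclic subgroup $H$.*
5. *$\alpha_g$ is residually strongly outer for every $g\ne e$.*

This identifies exactly when the conclusion of [SV, Theorem 5.6] holds for these actions.

**Corollary B.** *Under the same hypotheses, the following are equivalent.*

1. $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal O_\infty})\le1$.
2. $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal O_\infty})<\infty$.
3. *$A$ separates ideals in $A\rtimes_rH$ for every subgroup $H$.*
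4. *$A$ separates ideals in $A\rtimes_rH$ for every cyclic subgroup $H$.*

Two parts of Theorem A need neither nuclearity nor amenability. The first contains [SV, Theorem 5.6]. Let $E:A\rtimes_rH\to A$ be the canonical expectation.

**Theorem C.** *Let a residually finite group $G$ act on an arbitrary C\*-algebra $A$. Suppose that for each finite-index normal subgroup $N$, one of $\dim_{\rm Rok}(\alpha,N)$ and $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z},N)$ is finite. If $H\le G$ and $\alpha|_H$ is exact, then every trace on $A\rtimes_rH$ satisfies $\tau=\tau\circ E$.*

**Theorem D.** *Let $G$ act on a separable C\*-algebra $A$, and let $N$ be a finite-index normal subgroup. If $\dim_{\rm Rok}(\alpha,N)$ or $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z},N)$ is finite, then $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z},N)\le1$. In particular, for residually finite $G$,*
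$$\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})\in\{0,1,\infty\}.$$

To my knowledge, Theorem A is the first such characterization for general non-simple nuclear algebras. For simple unital algebras, it lowers the bound $2$ to the optimal bound $1$ and covers amenable actions of all residually finite groups. Section 7 gives further consequences and shows that the statements are sharp.

The proof passes through one approximation property, called *pinching* below. Section 3 shows that finite Rokhlin dimension implies pinching and that pinching implies separation of traces. Section 4 recovers pinching from separation of traces. Sections 5 and 6 build two Rokhlin towers from it.

## 2. Preliminaries

**Rokhlin dimension.** Put $B_\infty=\ell^\infty(B)/c_0(B)$. For separable $D\subseteq B$, let
$$F(D,B)=(B_\infty\cap D')/\operatorname{Ann}(D,B_\infty).$$
This is Kirchberg's unital central sequence algebra [Ki]. For separable $B$, write $F(B)=F(B,B)$. The class of $x$ in $F(B)$ has norm $\sup_k\|xe_k\|$ for any approximate unit $(e_k)$ of $B$, because $F(B)$ acts faithfully by multipliers on $\overline{BB_\infty B}$.

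If a finite group $\Gamma$ acts on a C\*-algebra, a *tower* is a positive contraction $f$ with $f\gamma(f)=0$ for $\gamma\neq e$. We write $\Sigma f=\sum_\gamma\gamma(f)$.

Let $\beta$ be an action of $G$ on $B$, and let $N$ be a finite-index normal subgroup. Then $\dim_{\rm Rok}(\beta,N)\le d$ means that, for every separable invariant $D\subseteq B$, there are towers $f_0,\dots,f_d$ for the action of $G/N$ on $F(D,B)^N$ with $\sum_l\Sigma f_l=1$. For separable $B$ it suffices to take $D=B$. The supremum over $N$ is $\dim_{\rm Rok}(\beta)$.

Using $\mathcal Z\cong\mathcal Z^{\otimes\infty}$, we fix unital embeddings $j_n:\mathcal Z\to\mathcal Z$ onto the $n$-th tensor factor.

**Proper outerness.** An automorphism $\theta$ of a separable C\*-algebra $D$ is properly outer if and only if
$$\inf\{\|hb\theta(h)\|:h\in D_0,\ h\ge0,\ \|h\|=1\}=0\tag{2.1}$$
for every $b\in D$ and every nonzero hereditary subalgebra $D_0\subseteq D$. Equivalently, its Borchers spectrum on every nonzero invariant ideal is nontrivial ([OP3, Theorem 6.6], [K2, Theorem 2.1]). We use two sufficient conditions.

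* Outer automorphisms of simple C\*-algebras satisfy (2.1) [K1].
* Suppose a nontrivial cyclic group $\langle g\rangle$ acts on $D$ and every nonzero ideal of $D\rtimes\langle g\rangle$ meets $D$. Then the Connes spectrum is full [OP2, Theorem 2.5], so $\alpha_g$ is properly outer.

**Amenability and exactness.** An action is amenable [AD] if there is a net of finitely supported functions $\xi:G\to Z(A^{**})_+$ with
$$\sum_k\xi(k)^2\le1,\qquad \sum_k\xi(k)\alpha_g(\xi(g^{-1}k))\to1\ \text{ ultraweakly for all }g.$$
An action of $H$ is *exact* if $I\rtimes_rH$ is the kernel of $A\rtimes_rH\to(A/I)\rtimes_rH$ for every invariant ideal $I$. Amenability passes to subgroups, ideals and quotients, and makes full and reduced crossed products agree. Hence every restriction of an amenable action to a subgroup is exact.

**Columns.** A *column* in $A$ is a finitely supported family $x=(x_i)$ of elements of $A$. Put
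$$\langle x,y\rangle=\sum_ix_i^*y_i,\qquad\|x\|=\|\langle x,x\rangle\|^{1/2},\qquad x^\sharp=(x_i^*).$$
Automorphisms and multiplication by elements of $A$ act entrywise. Let $\mathcal X(A)$ be the set of columns with $x=x^\sharp$ and $\|x\|\le1$.

If $x,y\in\mathcal X(A)$ and $0\le t\le 1$, the concatenation $(\sqrt t\,x,\sqrt{1-t}\,y)$ lies in $\mathcal X(A)$. This gives all the convexity statements below. We also use the identity
$$(\operatorname{Re}z)\,b\,\theta(\operatorname{Re}z)+(\operatorname{Im}z)\,b\,\theta(\operatorname{Im}z)=\tfrac12\big(z^*b\,\theta(z)+z\,b\,\theta(z^*)\big).\tag{2.2}$$

**Lemma 2.1.** *Let $\pi$ be a nondegenerate representation of $A$ and let $x\in\mathcal X(\pi(A)'')$. There is a net $x^\lambda\in\mathcal X(A)$, supported in the support of $x$, with $\pi(x_i^\lambda)\to x_i$ strongly.*

*Proof.* By Kaplansky's theorem, choose self-adjoint contractions $y_i^\lambda\in A$ with $\pi(y_i^\lambda)\to x_i$ strongly. Put
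$$h_\lambda=\sum_i(y_i^\lambda)^2,\qquad c_\lambda=\max(1,h_\lambda)^{-1/2},\qquad x_i^\lambda=c_\lambda y_i^\lambda c_\lambda.$$
Then $\sum_i(x_i^\lambda)^2\le c_\lambda h_\lambda c_\lambda\le1$, and $\pi(c_\lambda)\to1$ strongly. ∎

## 3. Pinching and the proof of Theorem C

Call $\theta\in\operatorname{Aut}(A)$ *pinching* if, for every finite $F\subseteq A$ and $\varepsilon>0$, some $x\in\mathcal X(A)$ satisfies
$$\|\langle x,ax\rangle-a\|<\varepsilon,\qquad\|\langle x,a\theta(x)\rangle\|<\varepsilon\qquad(a\in F).$$
Call an action $\alpha$ pinching if $\alpha_g$ is pinching for every $g\ne e$. This abstracts the approximation used in the proof of [SV, Theorem 5.6].

For $x\in\mathcal X(A)$, define a completely positive contraction on the crossed product by $\Phi_x(b)=\sum_ix_ibx_i$. If $u_g$ are the canonical unitaries, then $\Phi_x(au_g)=\langle x,a\alpha_g(x)\rangle u_g$.

**Lemma 3.1.** *If $\alpha$ is pinching, then $E$ is a point-norm limit of maps $\Phi_x$.*

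*Proof.* The map $\Phi_x\Phi_y\Phi_x$ is $b\mapsto\sum z^*bz$, where $z$ runs through the family $(x_iy_jx_k)_{i,j,k}$. Taking adjoints permutes this family. So by (2.2) the map equals $\Phi_w$ for some $w\in\mathcal X(A)$.

Suppose that, up to $\varepsilon$, the map $\Phi_x$ fixes $F$ and annihilates $Fu_k$ for $k$ in a finite set $K\subseteq G\setminus\{e\}$. Let $g\neq e$. Since $\Phi_x(Fu_g)\subseteq Au_g$, we can choose $\Phi_y$ that fixes $F$ and annihilates $\Phi_x(Fu_g)$, up to $\varepsilon$. Then, up to $3\varepsilon$, the map $\Phi_x\Phi_y\Phi_x$ fixes $F$ and annihilates $Fu_k$ for $k\in K\cup\{g\}$. Induction on $|K|$ finishes the proof. ∎

**Proposition 3.2.** *Under the Rokhlin hypothesis of Theorem C, $\alpha$ is pinching.*

*Proof.* Fix $g\ne e$ and a finite set $F$. Choose a finite-index normal subgroup $N$ with $g\notin N$.

Suppose first that $\dim_{\rm Rok}(\alpha,N)<\infty$. Take towers $f_0,\dots,f_d\in F(D,A)^N$ with $\sum_l\Sigma f_l=1$, where $D\supseteq F$. Lift the column $(\gamma(f_l)^{1/2})_{l,\gamma}$ to a sequence of self-adjoint columns $x^n$. The normalization in Lemma 2.1 does not change its class, so we may assume $x^n\in\mathcal X(A)$. For $a\in D$ we then have $\langle x^n,ax^n\rangle\to a$ and $\langle x^n,a\alpha_g(x^n)\rangle\to0$.

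In the other case, this argument shows that $\alpha_g\otimes\mathrm{id}_{\mathcal Z}$ is pinching. Take a column $x$ that works for $F\otimes1$. We may assume its entries lie in the algebraic tensor product. Gram–Schmidt over $\mathbb R$ gives $x_i=\sum_lx_{il}\otimes z_l$, where $x_{il}$ and $z_l$ are self-adjoint and $\tau_{\mathcal Z}(z_lz_m)=\delta_{l,m}$. Applying $\mathrm{id}\otimes\tau_{\mathcal Z}$ shows that $(x_{il})$ lies in $\mathcal X(A)$ and works for $F$. ∎

**Proposition 3.3.** *If $\alpha$ is pinching and $\alpha|_H$ is exact, then $\tau=\tau\circ E$ for every trace $\tau$ on $A\rtimes_rH$.*

*Proof.* For $b\ge0$ we have $\tau(\Phi_x(b))=\tau(b^{1/2}\langle x,x\rangle b^{1/2})\le\tau(b)$. Lemma 3.1 and lower semicontinuity give
$$\tau(E(b))\le\tau(b).\tag{3.1}$$

For the reverse inequality, assume $0\le b\le1$ and $\tau(E(b))<\infty$. Let $I$ be the closed span of $\{a\in A_+:\tau(a)<\infty\}$. It is an $H$-invariant ideal containing $E(b)$. The expectation on $(A/I)\rtimes_rH$ is faithful, so $b$ maps to zero there. By exactness, $b\in I\rtimes_rH$.

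Let $a\in I$ be a positive contraction with $\tau(a)<\infty$. Apply (3.1) to $aba$ and to $a(1-b)a$. In the sum of these two inequalities, both sides equal the finite number $\tau(a^2)$. So both are equalities, and
$$\tau(b^{1/2}a^2b^{1/2})=\tau(aba)=\tau(aE(b)a)\le\tau(E(b)).$$
The ideal $I$ has an approximate unit consisting of such elements $a$, and it is also an approximate unit for $I\rtimes_rH$. Lower semicontinuity gives $\tau(b)\le\tau(E(b))$. ∎

Propositions 3.2 and 3.3 prove Theorem C.

## 4. From separation of traces to pinching

**Proposition 4.1.** *Let $A$ be separable and let $H=\langle g\rangle$ be nontrivial. If $A$ separates traces in $A\rtimes H$, then $\alpha_g$ is residually strongly outer.*

*Proof.* Since $A$ separates ideals, every nonzero ideal of $(A/I)\rtimes H$ meets $A/I$. This gives (O1).

Suppose $\pi$ and $U$ violate (O2). Then $M=\pi(A)''$ has a faithful normal semifinite trace $\operatorname{Tr}$. Cutting down a positive element of $\pi(A)\cap\mathcal K(M)$ gives $a\in A_+$ with $0<\operatorname{Tr}(\pi(a)^2)<\infty$. If $g$ has finite order $n$, then $U^n$ is scalar, and we rescale so that $U^n=1$.

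Let $\lambda\ne1$ be the value at $g$ of a character of $H$. For $\mu\in\{1,\lambda\}$, let $\rho_\mu:A\rtimes H\to M$ extend $\pi$ and send $u_g$ to $\mu U$. The two traces $\operatorname{Tr}\circ\rho_\mu$ agree on $A$, so they are equal.

Evaluate them at $b^*b$, where $b=a+cu_ga$ and $c\in A$. Both values are finite, and we get
$$\operatorname{Re}\big((\lambda-1)\operatorname{Tr}(\pi(a)\pi(c)U\pi(a))\big)=0\qquad(c\in A).$$
So the normal functional $m\mapsto\operatorname{Tr}(\pi(a)mU\pi(a))$ vanishes on $\pi(A)$, hence on $M$. Taking $m=U^*$ gives a contradiction. ∎

**Theorem 4.2.** *A residually strongly outer automorphism $\theta$ of a separable nuclear C\*-algebra $A$ is pinching.*

*Proof.* A *covariant pair* $(\pi,U)$ consists of a nondegenerate representation $\pi$ on a separable Hilbert space and a unitary $U$ on that space with $\operatorname{Ad}U\circ\pi=\pi\circ\theta$. Put $M=\pi(A)''$, and write $\theta$ also for $\operatorname{Ad}U|_M$.

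Call the pair *good* if there is a net of columns $x\in\mathcal X(M)$ along which
$$\langle x,\pi(a)x\rangle\to\pi(a),\qquad\langle x,\pi(a)\theta(x)\rangle\to0\qquad(a\in A)$$
in the weak operator topology. By Lemma 2.1, the columns can then be taken in $\pi(\mathcal X(A))$. We first show that every covariant pair is good.

**Step 1: $M$ is a factor and $\pi(A)\cap\mathcal K(M)\ne0$.**

By (O2), $\theta$ is outer on $M$, so $M$ is not of type I. It is semifinite and injective. By Connes' theorem [C], $M=B(\mathcal H_0)\bar\otimes\mathcal R$, where $\mathcal H_0$ is $\mathbb C$ or $\ell^2$ and $\mathcal R=\bar\bigotimes_{i\ge1}M_2$ is the hyperfinite II$_1$ factor.

Write $M=B_n\bar\otimes\mathcal R_n$ with $B_n=B(\mathcal H_0)\otimes M_2^{\otimes n}$, and let $E_n=\mathrm{id}\otimes\mathrm{tr}:M\to B_n$. For $m>n$, put
$$x^{n,m}=(2^{n-m}\sigma)_\sigma\in\mathcal X(M).$$
Here $\sigma$ runs through the $4^{m-n}$ tensor products of Pauli matrices, including the identity, in positions $n+1,\dots,m$.

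Fix $n$ and put $y_m=\langle x^{n,m},\theta(x^{n,m})\rangle$. We claim that $y_m\to0$ weakly. The $\sigma$ form a group modulo scalars, so $\sigma y_m=y_m\theta(\sigma)$. Hence any weak cluster point $y$ satisfies $vy=y\theta(v)$ for $v\in\mathcal R_n$.

Let $(e_{ij})$ be matrix units for $B_n$. The strongly convergent sum
$$Y_{ij}=\sum_ke_{ki}\,y\,\theta(e_{jk})$$
satisfies $bY_{ij}=Y_{ij}\theta(b)$ for $b\in\mathcal R_n$ and for every matrix unit $b$, hence for all $b\in M$. Since $\theta$ is outer on the factor $M$, we get $Y_{ij}=0$. Thus $e_{ii}y\theta(e_{jj})=0$ for all $i,j$, and $y=0$. This proves the claim.

Let $\varphi$ be a normal state with $\varphi=\varphi\circ E_{n_0}$, let $n\ge n_0$, and write $x=x^{n,m}$. Then $\varphi(\sigma b\sigma)=\varphi(b)$, so $\varphi(\langle x,bx\rangle)=\varphi(b)$ for all $b\in M$. With $d=b-E_n(b)$, Cauchy–Schwarz gives
$$|\varphi(\langle x,b\theta(x)\rangle)|\le|\varphi(E_n(b)y_m)|+\varphi(dd^*)^{1/2}.$$
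The last term tends to $0$ as $n\to\infty$. For fixed $n$, the first term on the right tends to $0$ as $m\to\infty$. Such states $\varphi$ span a norm-dense subspace of $M_*$, so the pair is good.

**Step 2: $M$ is a factor and $D\cap\mathcal K(M)=0$, where $D=\pi(A)$.**

We combine nuclearity with excision, in the manner of Kirchberg and of Matui–Sato [MS]. The factor $M$ is infinite. The algebra $\tilde D=D+\mathbb C1$ is separable and prime, so it has a faithful irreducible representation. Let $\omega$ be a vector state of that representation.

Fix a nonempty finite set $F\subseteq D$ and $0<\varepsilon<1/2$. We claim there are finitely many $c_{lj}\in\tilde D$ and $d_j\in M$ with
$$\Big\|a-\sum_{l,j,k}\omega(c_{lj}^*ac_{lk})\,d_j^*d_k\Big\|<\varepsilon\qquad(a\in F\cup\{1\}).\tag{4.1}$$
By nuclearity, approximate the inclusion $\tilde D\subseteq M$ by $\psi\circ\phi$, where $\phi:\tilde D\to M_n$ and $\psi:M_n\to M$ are completely positive. The matrix $[\psi(e_{jk})]$ is positive and $M$ is properly infinite, so $\psi(e_{jk})=d_j^*d_k$ for some $d_j\in M$. The positive functional $[a_{jk}]\mapsto\sum_{j,k}\phi(a_{jk})_{jk}$ on $M_n(\tilde D)$ is a weak\* limit of sums of vector functionals of the faithful representation $\mathrm{id}\otimes\pi_\omega$. By cyclicity, $\phi$ is therefore a pointwise limit of maps $a\mapsto[\sum_l\omega(c_{lj}^*ac_{lk})]_{j,k}$. This proves (4.1).

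Consider the finite sets
$$F_1=\{c_{lj}^*ac_{l'k}:a\in F\cup\{1\}\},\qquad F_2=\{c_{lj}^*a\,\theta(c_{l'k}):a\in F\}\subseteq D.$$
We claim that for every $\delta>0$ there is an infinite projection $P\in M$ with
$$\|P(b-\omega(b))P\|<\delta\quad(b\in F_1),\qquad\|Pb\,\theta(P)\|<\delta\quad(b\in F_2).\tag{4.2}$$

For a positive element $h$ of norm one, put $P_h=\chi_{(1/2,1]}(h)$. Then $\|P_hbP_h\|\le4\|hbh\|$ and $\|P_hb\theta(P_h)\|\le4\|hb\theta(h)\|$. Excision of pure states [AAP] gives such an $h\in\tilde D$ with $\|h(b-\omega(b))h\|<\delta/4$ for $b\in F_1$.

Now apply (2.1) to the elements of $F_2$ one at a time. At each stage choose the new $h$ in the nonzero hereditary subalgebra $\overline{(h-\frac12)_+D(h-\frac12)_+}$ determined by the previous $h$. The projections $P_h$ decrease, so the last one satisfies (4.2). It is infinite, because it supports the nonzero element $(h-\frac12)_+\in D$.

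Choose isometries $v_1,v_2,\ldots\in M$ with orthogonal ranges under $P$, and put
$$w_r=\sum_{l,j}c_{lj}v_{r+l}d_j.$$
If $\delta$ is small enough, (4.1) and (4.2) give, for all $r$,
$$\|w_r^*aw_r-a\|<\varepsilon\quad(a\in F\cup\{1\}),\qquad\|w_r^*a\theta(w_r)\|<\varepsilon\quad(a\in F).$$
Moreover $w_r^*\to0$ strongly. So the range projections $Q_r=w_r(w_r^*w_r)^{-1}w_r^*$ tend to $0$ strongly.

The contraction $z_r=(1+\varepsilon)^{-1/2}w_r(1-Q_r)$ satisfies $z_r^2=0$. Hence $z_r^*z_r+z_rz_r^*\le1$, and
$$x^r=(\sqrt2\operatorname{Re}z_r,\ \sqrt2\operatorname{Im}z_r)\in\mathcal X(M).$$
For $\beta\in\{\mathrm{id},\theta\}$, identity (2.2) gives
$$\langle x^r,a\beta(x^r)\rangle=z_r^*a\beta(z_r)+z_ra\beta(z_r^*).$$
This differs from $(1+\varepsilon)^{-1}w_r^*a\beta(w_r)$ by a weakly null sequence. Since $F$ and $\varepsilon$ were arbitrary, the pair is good.

**Step 3: arbitrary covariant pairs.**

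Choose a maximal orthogonal family $(q_j)$ of nonzero central projections with $q_j\theta(q_j)=0$, and put $p=1-\sum_jq_j$. If $r\le p$ is a central projection, each of the projections $r(1-\theta^{\pm1}(r))$ is orthogonal to its image under $\theta$. By maximality both vanish, so $\theta(r)=r$. In particular $\theta(p)=p$.

The columns $(q_1,\dots,q_n)$ show that the summand $M(1-p)$ is good. Columns for the two summands can be concatenated. We may therefore assume that $U$ commutes with the centre of $M$.

Take the central decomposition [Di, §8.4] over a probability space $(T,\mu)$. Then $\pi=\int^\oplus\pi_t\,d\mu$ and $U=\int^\oplus U_t\,d\mu$. Almost every $(\pi_t,U_t)$ is a covariant pair with $\pi_t$ factorial, and so is good by Steps 1 and 2.

Fix a finite set $F\subseteq A$, finitely many vectors $\zeta_i$, and $\varepsilon>0$. For $x\in\mathcal X(A)$, put
$$\Delta_t(x)=\sum_{a\in F}\sum_{i,j}\Big(\big|\big(\pi_t(\langle x,ax\rangle-a)\zeta_i(t)\mid\zeta_j(t)\big)\big|+\big|\big(\pi_t(\langle x,a\theta(x)\rangle)\zeta_i(t)\mid\zeta_j(t)\big)\big|\Big).$$
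Let $(x^m)$ be a dense sequence among the columns in $\mathcal X(A)$ indexed by $\mathbb N$. For almost every $t$ there is a least $m$ with $\Delta_t(x^m)<\varepsilon$. This defines a measurable partition $(T_m)$.

Concatenate the columns $\chi_{T_m}\pi(x^m)$ for $m\le m_0$. The result lies in $\mathcal X(M)$. Its total error against the vectors $\zeta_i$ is at most
$$\varepsilon+\int_{\bigcup_{m>m_0}T_m}\Delta_t(0)\,d\mu(t).$$
The function $t\mapsto\Delta_t(0)$ is integrable, so this is less than $2\varepsilon$ for large $m_0$. Thus the pair is good.

**Step 4: norm approximation.**

For finite $F\subseteq A$, the set
$$\big\{\big(\langle x,ax\rangle-a,\ \langle x,a\theta(x)\rangle\big)_{a\in F}:x\in\mathcal X(A)\big\}\subseteq A^{2|F|}$$
is convex. Any finitely many functionals on $A$ are matrix coefficients of one nondegenerate separable representation $\pi_0$. The representation $\bigoplus_{n\in\mathbb Z}\pi_0\circ\theta^n$ forms a covariant pair with the shift. By Step 3, $0$ lies in the weak closure of the set. By Hahn–Banach, it lies in the norm closure. ∎

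## 5. From pinching to saturation

Call an action of a finite group $\Gamma$ on a unital C\*-algebra $D$ *saturated* if there are $t_1,\dots,t_m\in D$ for which the matrix
$$\Big[\sum_{r=1}^m\gamma(t_r)^*\gamma'(t_r)\Big]_{\gamma,\gamma'\in\Gamma}\in M_{|\Gamma|}(D)\tag{5.1}$$
is invertible.

**Theorem 5.1.** *Let $\alpha$ be an amenable pinching action on a separable nuclear C\*-algebra $A$, and let $N$ be a finite-index normal subgroup. Then the action of $\Gamma=G/N$ on $F(A\otimes\mathcal Z)^N$ is saturated.*

We use free semicircular elements to turn columns of unbounded length into single elements. This device comes from Ozawa [Oz, §4].

*Proof.* We begin with an estimate. Suppose $x^n,y^n\in\mathcal X(A)$ satisfy $\langle x^n,ax^n\rangle\to a$ and $\langle x^n,ay^n\rangle\to a$ for all $a\in A$. Then
$$\|ax^n-y^na\|\to0.\tag{5.2}$$
Indeed, dropping the index $n$,
$$0\le\langle ax-ya,ax-ya\rangle\le\langle x,a^*ax\rangle-\langle x,a^*y\rangle a-a^*\langle x,a^*y\rangle^*+a^*a\to0.$$

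**Step 1: equivariant columns.** We construct $y^n_\gamma\in\mathcal X(A)$, for $\gamma\in\Gamma$, with a common index set and
$$\langle y^n_\gamma,a\,\alpha_g(y^n_{\gamma'})\rangle\to\delta_{\gamma,g\gamma'}\,a\qquad(a\in A,\ g\in G).\tag{5.3}$$

For $\xi\in\mathcal X(A)$ indexed by $\mathbb N\times G$, put
$$\Theta_\xi(a,g)=\sum_{j,k}\xi_{j,k}\,a\,\alpha_g(\xi_{j,g^{-1}k}).$$
The functions $\Theta_\xi$ form a convex set, by concatenation in $j$. Apply Lemma 2.1 in the universal representation to the functions in the definition of amenability. This shows that $(a,g)\mapsto a$ is a pointwise weak limit of functions $\Theta_\xi$. By Hahn–Banach, it is also a pointwise norm limit.

By Lemma 3.1, choose $x^n\in\mathcal X(A)$ with $\langle x^n,a\alpha_g(x^n)\rangle\to\delta_{g,e}a$ for all $a$ and $g$. Fix $\xi$, and define columns indexed by triples $(i,j,\nu)$, with $\nu\in\Gamma$, by
$$z^n_\gamma=\Big(\sum_{k\in\gamma\nu}\xi_{j,k}\,\alpha_k(x^n_i)\Big)_{i,j,\nu}.$$
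For $b\in A$ we have $\langle\alpha_k(x^n),b\,\alpha_l(x^n)\rangle\to\delta_{k,l}b$. Expanding the finite sums therefore gives
$$\langle z^n_\gamma,a\,\alpha_g(z^n_{\gamma'})\rangle\to\delta_{\gamma,g\gamma'}\,\Theta_\xi(a,g)$$
for every $a$ in the unitization of $A$. Taking $a=1$ and $g=e$ shows that $\limsup_n\|z^n_\gamma\|\le1$.

By (5.2), each sequence $\alpha_k(x^n)$ asymptotically commutes with $A$ in column norm. Hence $\|z^n_\gamma-(z^n_\gamma)^\sharp\|\to0$. Take entrywise real parts and rescale by factors tending to $1$. A diagonal argument over $\xi$ now gives (5.3).

By (5.2) and (5.3), for all $a\in A$,
$$\|ay^n_\gamma-y^n_\gamma a\|\to0,\qquad\langle y^n_\gamma,y^n_{\gamma'}\rangle a\to\delta_{\gamma,\gamma'}a,\qquad\|w^na\|+\|aw^n\|\to0,\tag{5.4}$$
where $w^n=\alpha_g(y^n_\gamma)-y^n_{g\gamma}$.

**Step 2: semicircular elements.** Index all columns by $\mathbb N$. Let $\ell_{r,i}$, for $r,i\in\mathbb N$, be the generating isometries of $\mathcal O_\infty$. Let $\mathcal S$ be the unital C\*-algebra generated by the elements $\ell_{r,i}+\ell_{r,i}^*$. For a column $x$, put
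$$T_r(x)=\sum_ix_i\otimes\ell_{r,i},\qquad S_r(x)=T_r(x)+T_r(x^\sharp)^*\in A\otimes\mathcal S.$$
The map $S_r$ is equivariant and $A$-bimodular. We have $T_r(x)^*T_{r'}(y)=\delta_{r,r'}\langle x,y\rangle$, so $\|S_r(x)\|\le\|x\|+\|x^\sharp\|$.

For $x,y\in\mathcal X(A)$, the sums over $r\le m$ of $T_r(x)T_r(y)$, of $T_r(x)^*T_r(y)^*$ and of $T_r(x)T_r(y)^*$ have norms at most $\sqrt m$, $\sqrt m$ and $1$, respectively. Therefore
$$\Big\|\frac1m\sum_{r=1}^mS_r(x)S_r(y)-\langle x,y\rangle\Big\|\le\frac3{\sqrt m}.$$

Fix $m>9|\Gamma|^2$. The elements $S^n_{r,\gamma}=S_r(y^n_\gamma)$ are self-adjoint and have norm at most $2$. By (5.4), for all $a\in A$ and $g\in G$,
$$\begin{gathered}[S^n_{r,\gamma},a]\to0,\qquad\big((\alpha_g\otimes\mathrm{id})(S^n_{r,\gamma})-S^n_{r,g\gamma}\big)a\to0,\\ \limsup_n\Big\|\Big(\frac1m\sum_{r=1}^mS^n_{r,\gamma}S^n_{r,\gamma'}-\delta_{\gamma,\gamma'}\Big)a\Big\|\le\frac{3\|a\|}{\sqrt m}.\end{gathered}\tag{5.5}$$

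**Step 3: transfer to $\mathcal Z$.** By [Oz, Theorem 4.1], $\mathcal S$ embeds into a norm ultrapower $\mathcal Z_{\mathcal U}$. The embedding constructed there is unital. Since $A$ is nuclear, we get an equivariant homomorphism $A\otimes\mathcal S\to(A\otimes\mathcal Z)_{\mathcal U}$ that fixes $A\otimes1$.

Enumerate the norms occurring in (5.5), with $a$ in a countable dense set. For each $n$, lift the images of the $S^n_{r,\gamma}$ to self-adjoint sequences of norm at most $2$. Select a coordinate at which the first $n$ norms exceed their original values by at most $1/n$. This gives elements of $A\otimes\mathcal Z$ satisfying (5.5).

After applying $\mathrm{id}\otimes j_n$, these sequences also asymptotically commute with $1\otimes\mathcal Z$. They therefore define self-adjoint elements $S_{r,\gamma}\in F(A\otimes\mathcal Z)$. Since $A\otimes1$ contains an approximate unit, (5.5) gives $g\cdot S_{r,\gamma}=S_{r,g\gamma}$. It also shows that for $t_r=m^{-1/2}S_{r,e}$, the matrix (5.1) is within $3|\Gamma|/\sqrt m<1$ of the identity. ∎

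## 6. From saturation to two towers

**Theorem 6.1.** *Let $A$ be separable and let $N$ be a finite-index normal subgroup of $G$. If the action of $\Gamma=G/N$ on $F(A\otimes\mathcal Z)^N$ is saturated, then $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z},N)\le1$.*

We may assume that $\Gamma$ is nontrivial. Fix $L\ge1$ and put
$$V=\ell^2(\Gamma)^{\oplus L},\qquad W=\mathbb C\eta_0\oplus V,$$
where $\eta_0$ is an invariant unit vector. Let $\eta_j$ be an invariant unit vector in the $j$-th summand of $V$. Choose matrix units $e_{jk}$ for $B(V)$ such that $e_{11}$ is the projection onto $\mathbb C\eta_1$. The group acts on all operator algebras by conjugation.

Identify $W\otimes V=V\oplus(V\otimes V)$, and define
$$I_L=\big\{f\in C([0,1],B(W\otimes V)):f(0)\in\{b\oplus(b\otimes1):b\in B(V)\},\ f(1)\in B(W)\otimes1\big\}.$$
Equivariant dimension drop algebras of this kind were used in [GHV] to obtain three towers. We show that two suffice, by deforming the two towers independently.

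**Lemma 6.2.** *There are towers $f_0,f_1\in I_L$ with $\|\Sigma f_0+\Sigma f_1-1\|\le1/L$.*

*Proof.* We first record a homotopy fact. Let $r,r'\in B(W\otimes V)$ be projections that are towers, with $\Sigma r=\Sigma r'=P$. They have equal rank, so there is a partial isometry $w$ from $r$ to $r'$. Then $\sum_\gamma\gamma(w)$ is a unitary in the finite-dimensional algebra $(PB(W\otimes V)P)^\Gamma$, and it conjugates $r$ to $r'$. Hence $r$ and $r'$ are homotopic through towers with constant sum $P$.

Write the $j$-th summand of $V$ as $\mathbb C\eta_j\oplus V_j$. Let $R_j,R'_j\in B(W)$ be the projections onto $\mathbb C\eta_j\oplus V_j$ and $\mathbb C\eta_{j-1}\oplus V_j$. Both spaces are regular representations. So $R_j=\Sigma r_j$ and $R_j'=\Sigma r_j'$ for rank-one projections $r_j,r_j'$ that are towers.

Consider the towers in $B(W)$
$$a_0=\sum_{j=1}^L\frac jL\,r_j,\qquad a_1=\sum_{j=1}^L\Big(1-\frac{j-1}L\Big)r_j',$$
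and put $h_i=\Sigma a_i$. The operator $h_0+h_1$ equals $1$ on each of $\eta_0,\dots,\eta_L$, and equals $1+1/L$ on each $V_j$.

Let $r\in B(V)$ be a projection that is a tower with $\Sigma r=1$. Start at the pair $(a_0\otimes1,a_1\otimes1)$ and concatenate three paths of pairs of towers.

1. Deform each $r_j\otimes1$ to $R_j\otimes r$, and each $r_j'\otimes1$ to $R_j'\otimes r$, keeping the sums constant. This ends at $(h_0\otimes r,h_1\otimes r)$.
2. Move linearly to $(1\otimes r,0)$.
3. Deform $1\otimes r$ to $r\oplus(r\otimes1)$, keeping the sum equal to $1$.

Along the whole path the total sum is within $1/L$ of $1$. The path begins in the fibre of $I_L$ at $1$ and ends in its fibre at $0$. So it defines the required towers. ∎

Below, "order zero map" means a completely positive contraction of order zero. We use the structure theorem and functional calculus for these maps [WZ]. The next lemma is an equivariant form of a presentation due to Rørdam and Winter [RW]; compare [GHV].

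**Lemma 6.3.** *Let $C$ be a unital $\Gamma$-algebra. Suppose that $\psi:B(V)\to C$ is an equivariant order zero map and that $s\in C^\Gamma$ satisfies*
$$s^*s=1-\psi(1),\qquad\psi(e_{11})s=s.\tag{6.1}$$
*Then there is a unital equivariant homomorphism $I_L\to C$.*

*Proof.* Let $\mathcal A$ be the universal unital C\*-algebra generated by an order zero map $\psi$ on $B(V)$ and an element $s$ satisfying (6.1). Define $\rho:\mathcal A\to I_L$ by
$$\rho_t(\psi(b))=(1-t)b\oplus(b\otimes1),\qquad\rho_t(s)=\sqrt t\,|\eta_1\rangle\langle\eta_0|\otimes1.$$
The map $\rho\circ\psi$ is equivariant and $\rho(s)$ is invariant. So it suffices to show that $\rho$ is an isomorphism.

Put $s_j=\psi(e_{j1})s$. The relations give
$$\psi(e_{kl})s_j=\delta_{l,j}s_k,\qquad s_j^*s_k=\delta_{j,k}s^*s,\qquad ss_j=0.$$
It follows that $z=s^*s+\sum_js_js_j^*$ is a central positive contraction with $zs=ss^*s$. In an irreducible representation, $z$ is a scalar $t\in[0,1]$.

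If $t=0$, then $s=0$ and $\psi$ is a unital homomorphism.

If $t>0$, the operators $t^{-1/2}s_j$ are partial isometries with a common initial space $\mathcal H_0$. Their final spaces, together with $\mathcal H_0$, decompose the Hilbert space as $W\otimes\mathcal H_0$. In this decomposition,
$$s=\sqrt t\,|\eta_1\rangle\langle\eta_0|\otimes1,\qquad\psi(b)=\psi_0(b)\oplus(b\otimes1),$$
where $\psi_0$ has order zero and $\psi_0(1)=1-t$. Thus $\psi_0$ is $1-t$ times a unital representation if $t<1$, and is zero if $t=1$.

In every case the representation factors through $\rho_t$. Hence $\rho$ is injective.

The image of $\rho$ contains the scalar function $\rho(z)(t)=t$. For each $t$, the algebra $\rho_t(\mathcal A)$ is the whole fibre of $I_L$. A partition of unity now shows that $\rho$ is surjective. ∎

The use of tensor powers in the next lemma is in the spirit of Dadarlat and Toms [DT].

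**Lemma 6.4.** *Suppose the action of $\Gamma$ on $D$ is saturated. Then for some $n$ there is a unital equivariant homomorphism $I_L\to C:=D^{\otimes_{\max}n}\otimes\mathcal Z$. Here $\Gamma$ acts diagonally on the tensor power and trivially on $\mathcal Z$.*

*Proof.* Let $X=[\gamma(t_r)]_{r,\gamma}$, so that $X^*X$ is the matrix (5.1). The isometry $v=X(X^*X)^{-1/2}$ satisfies $\gamma(v)=v\lambda_\gamma$, where $\gamma$ acts entrywise and $\lambda$ is the regular representation. Taking $L$ copies gives an isometry $v\in M_{k\times\dim V}(D)$ with the same relation for the representation on $V$.

The column $v\eta_1$ is invariant. Append a zero row to $v$, increasing $k$ by one. Then multiply $v$ by the invariant unitary that exchanges $v\eta_1$ with the new coordinate vector. We obtain an equivariant homomorphism
$$\pi:B(V)\to M_k(D),\qquad\pi(b)=vbv^*,$$
for which $p=\pi(e_{11})$ is a rank-one *scalar* projection. Put $q=1-\pi(1)$, so that $q\le1-p$.

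Choose $n$ with $1+(k-1)^n\le k^{n-1}$, and put $K=k^n$. The formula
$$\Pi(b)=\sum_{j=1}^nq^{\otimes(j-1)}\otimes\pi(b)\otimes1^{\otimes(n-j)}$$
defines an equivariant homomorphism $B(V)\to D^{\otimes_{\max}n}\otimes M_K$. It satisfies
$$1-\Pi(1)=q^{\otimes n}\le P_0:=(1-p)^{\otimes n},\qquad\Pi(e_{11})\ge P_1:=p\otimes1^{\otimes(n-1)}.$$
The scalar projections $P_0$ and $P_1$ have ranks $(k-1)^n$ and $k^{n-1}$.

The algebra $\mathcal Z$ contains the dimension drop algebra $Z_{K,K+1}$ unitally [R, Theorem 2.2]. By [RW, Proposition 5.1], there are therefore an order zero map $\kappa:M_K\to\mathcal Z$, a rank-one projection $p'\in M_K$ and $s_0\in\mathcal Z$ with
$$s_0^*s_0=1-\kappa(1),\qquad\kappa(p')s_0=s_0.$$
Put $\kappa'=(\kappa-\frac12)_+$. Then $1-\kappa(1)=2s_0^*\kappa'(p')s_0$, so $1-\kappa(1)\precsim\kappa'(p')$ in the sense of Cuntz. The inequality $t\le2(t-\frac12)_++1-t$ on $[0,1]$ gives $\kappa(P_0)\le2\kappa'(P_0)+1-\kappa(1)$.

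Let $\phi=(\mathrm{id}\otimes\kappa)\circ\Pi$, an equivariant order zero map into $C$. In $C^\Gamma$ we have
$$1-\phi(1)\le2(1-\kappa(1))+2\kappa'(P_0)\precsim\kappa'(P_1)\le(\phi(e_{11})-\tfrac12)_+.$$
The middle step holds because $1+\operatorname{rank}P_0\le\operatorname{rank}P_1$.

By Rørdam's lemma (see [KR, §2]), if $a\precsim b$ then $(a-\frac12)_+=y^*by$ for some $y$. Hence there is $y\in C^\Gamma$ with
$$y^*(\phi(e_{11})-\tfrac12)_+\,y=(1-2\phi(1))_+.$$
Let $f(t)=\min(2t,1)$, and put $\psi=f(\phi)$ and $s=(\phi(e_{11})-\frac12)_+^{1/2}y$. Then $\psi$ is equivariant, $s$ is invariant, and (6.1) holds. Apply Lemma 6.3. ∎

*Proof of Theorem 6.1.* Put $B=A\otimes\mathcal Z$. Choose a separable unital invariant subalgebra $D\subseteq F(B)^N$ on which the action is saturated. If $(e_n)$ is an approximate unit of $A$, then $z\mapsto(e_n\otimes j_n(z))_n$ gives a unital copy of $\mathcal Z$ in $F(B)^G$.

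Passing to a subsequence induces a unital equivariant endomorphism of $F(B)$. A sufficiently fast subsequence moves any given separable subalgebra into the commutant of any other. So for every $n$ there is a unital equivariant homomorphism
$$D^{\otimes_{\max}n}\otimes\mathcal Z\to F(B)^N.$$
By Lemmas 6.4 and 6.2, for every $L$ the algebra $F(B)^N$ contains towers with $\|\Sigma f_0+\Sigma f_1-1\|\le1/L$. Since $B$ is separable and $G$ is countable, a diagonal choice of representatives gives towers with $\Sigma f_0+\Sigma f_1=1$. ∎

## 7. Proofs of the main results and consequences

**Proof of Theorem D.** There is a unital equivariant homomorphism $F(A)\to F(A\otimes\mathcal Z)$. So in either case $F(A\otimes\mathcal Z)^N$ contains towers $f_0,\dots,f_d$ with $\sum_l\Sigma f_l=1$. For the family $(\gamma(f_l)^{1/2})_{l,\gamma}$, the matrix (5.1) is the identity. Apply Theorem 6.1. ∎

**Proof of Theorem A.** Clearly (1) implies (2), and (3) implies (4). By Theorem C and the exactness of amenable actions, (2) implies (3). By Proposition 4.1, (4) implies (5). By Theorem 4.2, (5) implies that $\alpha$ is pinching. Finally, pinching implies (1) by Theorems 5.1 and 6.1. ∎

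In particular, the five conditions are also equivalent to pinching.

**Proof of Corollary B.** The action $\alpha\otimes\mathrm{id}_{\mathcal O_\infty}$ is amenable. Its crossed product by $H$ is $(A\rtimes_rH)\otimes\mathcal O_\infty$. The ideals of this algebra are exactly the algebras $J\otimes\mathcal O_\infty$, with $J$ an ideal of $A\rtimes_rH$.

Every positive element $c$ of this algebra satisfies $c\oplus c\precsim c$ [KR]. Let $\tau$ be a trace with $\tau(b)<\infty$. The dimension function of $\tau$ is finite at $(b-\varepsilon)_+$, hence zero there, so $\tau(b)=0$. Thus every trace takes only the values $0$ and $\infty$, and comes from an ideal.

Consequently $A\otimes\mathcal O_\infty$ separates traces in its crossed product by $H$ if and only if $A$ separates ideals in $A\rtimes_rH$. Now apply Theorem A, using $\mathcal O_\infty\otimes\mathcal Z\cong\mathcal O_\infty$. ∎

An action on a simple unital algebra is *strongly outer* if each $\alpha_g$, $g\neq e$, is outer on $A$ and on $\pi_\tau(A)''$ for every $\alpha_g$-invariant tracial state $\tau$.

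**Corollary 7.1.** *Assume the hypotheses of Theorem A.*

1. *If $A$ is simple and unital, then $\alpha$ is strongly outer if and only if $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})\le1$.*
2. *If $G$ acts freely on $\operatorname{Prim}(A)$, then $\dim_{\rm Rok}(\alpha\otimes\mathrm{id}_{\mathcal Z})\le1$. This covers every free action of an amenable residually finite group on a second countable locally compact Hausdorff space, of any dimension.*
3. *If $\dim_{\rm Rok}(\alpha)<\infty$, then $\dim_{\rm Rok}(\alpha|_H\otimes\mathrm{id}_{\mathcal Z})\le1$ for every subgroup $H$.*

*Proof.* (1) Suppose $\alpha$ is strongly outer. Then (O1) holds by [K1]. In (O2), simplicity forces $1\in\mathcal K(\pi(A)'')$, so $\pi(A)''$ is finite. An implementing unitary would then contradict strong outerness. So Theorem A applies.

Conversely, Theorem A shows that each $\alpha_g$, $g\ne e$, is outer and pinching. Suppose $U\in\pi_\tau(A)''$ implements $\alpha_g$. Then
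$$\tau(\langle x,a\alpha_g(x)\rangle U)=\tau(\langle x,x\rangle aU)\qquad(x\in\mathcal X(A)).$$
Pinching gives $\tau(aU)=0$ for all $a\in A$, which is impossible.

(2) For $g\ne e$, no covariant pair for $\alpha_g$ is factorial, since its kernel would be a fixed primitive ideal. So Steps 3 and 4 of Theorem 4.2 show that $\alpha_g$ is pinching.

(3) Pinching and amenability both pass to subgroups. ∎

The restriction theorem [SV, Theorem 3.7] needs no tensor factor, but unlike (3) it applies only to virtual retracts.

Rokhlin dimension is invariant under cocycle conjugacy. So the factor $\mathcal Z$ can be omitted whenever $\alpha$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_{\mathcal Z}$. By the preprint [G1, Theorem A], which extends [OAI], this is automatic in Corollary 7.1(1) when $A$ is $\mathcal Z$-stable. We do not decide whether the factor can be omitted for all non-simple $\mathcal Z$-stable algebras. None of our proofs uses [G1], [G2] or [OAI].

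### Sharpness

*The bound $1$ is optimal.* Let $G$ be nontrivial, amenable and residually finite. The Bernoulli shift on $\mathcal Z^{\otimes G}$ is strongly outer. Its tensor product with $\mathrm{id}_{\mathcal Z}$ cannot have Rokhlin dimension $0$, because $\mathcal Z$ has no nontrivial projections. So the dimension is exactly $1$.

*A tensor factor is needed.* The antipodal action of $\mathbb Z/2$ on $\bigsqcup_nS^n$ is free. It has infinite Rokhlin dimension by the Borsuk–Ulam theorem.

*Ideals cannot replace traces in Theorem A.* There are outer actions of $\mathbb Z/2$ on UHF algebras that are not strongly outer [GHV, §2]. Their crossed products are simple [K1], but they fail the conditions of Theorem A.

*Amenability cannot be dropped.* Let $G$ be nonamenable and residually finite, and let $\beta$ be the Bernoulli shift on $M_2^{\otimes G}$. It is strongly outer, so it satisfies condition (5).

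Let $N\neq G$ be a finite-index normal subgroup, and let $\tau$ be the tracial state of $M_2^{\otimes G}\otimes\mathcal Z$. The representation of $G$ on $L^2(\tau)\ominus L^2(\mathcal Z)$ is a sum of quasi-regular representations with finite stabilizers. Since $N$ is nonamenable, it has no almost invariant vectors there. So asymptotically $N$-invariant bounded sequences are asymptotically $G$-invariant in $2$-norm.

If $(f_n)$ represents a tower and $g\notin N$, it follows that
$$\tau(f_n^2)=\tau\big(f_n(\beta_g\otimes\mathrm{id})(f_n)\big)+o(1)\to0.$$
Hence no finite family of towers sums to $1$, and $\dim_{\rm Rok}(\beta\otimes\mathrm{id}_{\mathcal Z})=\infty$.

## References

[AAP] C. Akemann, J. Anderson, G. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).

[AD] C. Anantharaman-Delaroche, *Systèmes dynamiques non commutatifs et moyennabilité*, Math. Ann. 279 (1987).

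[BEMSW] S. Barlak, D. Enders, H. Matui, G. Szabó, W. Winter, *The Rokhlin property vs. Rokhlin dimension 1 on unital Kirchberg algebras*, arXiv:1312.6289.

[C] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976).

[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[DT] M. Dadarlat, A. Toms, *$\mathcal Z$-stability and infinite tensor powers of C\*-algebras*, Adv. Math. 220 (2009).

[G1] E. Gardella, *Equivariant $\mathcal Z$-stability for amenable actions*, arXiv:2611.00995.

[G2] E. Gardella, *A classification theorem for amenable, strongly outer actions*, arXiv:2612.11494.

[GHV] E. Gardella, I. Hirshberg, A. Vaccaro, *Strongly outer actions of amenable groups on $\mathcal Z$-stable nuclear C\*-algebras*, arXiv:2110.14387.

[Ki] E. Kirchberg, *Central sequences in C\*-algebras and strongly purely infinite algebras*, Operator Algebras: The Abel Symposium 2004, Springer, 2006.

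[KR] E. Kirchberg, M. Rørdam, *Non-simple purely infinite C\*-algebras*, Amer. J. Math. 122 (2000).

[K1] A. Kishimoto, *Outer automorphisms and reduced crossed products of simple C\*-algebras*, Comm. Math. Phys. 81 (1981).

[K2] A. Kishimoto, *Freely acting automorphisms of C\*-algebras*, Yokohama Math. J. 30 (1982).

[L] H.-C. Liao, *A Rokhlin type theorem for simple C\*-algebras of finite nuclear dimension*, arXiv:1506.01448.

[MS] H. Matui, Y. Sato, *Strict comparison and $\mathcal Z$-absorption of nuclear C\*-algebras*, Acta Math. 209 (2012).

[OAI] OpenAI, *Equivariant Jiang–Su stability for amenable actions in the unital stably finite case*, preprint, October 2026.

[OP2] D. Olesen, G. Pedersen, *Applications of the Connes spectrum to C\*-dynamical systems, II*, J. Funct. Anal. 36 (1980).

[OP3] D. Olesen, G. Pedersen, *Applications of the Connes spectrum to C\*-dynamical systems, III*, J. Funct. Anal. 45 (1982).

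[Oz] N. Ozawa, *Amenability for unitary groups of simple monotracial C\*-algebras*, arXiv:2307.08267.

[R] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).

[RW] M. Rørdam, W. Winter, *The Jiang–Su algebra revisited*, J. Reine Angew. Math. 642 (2010).

[SV] Sureshkumar M, P. Vaidyanathan, *Rokhlin dimension: permanence properties and ideal separation*, arXiv:2305.06675.

[SWZ] G. Szabó, J. Wu, J. Zacharias, *Rokhlin dimension for actions of residually finite groups*, Ergodic Theory Dynam. Systems 39 (2019).

[Sz] G. Szabó, *Equivariant Kirchberg–Phillips-type absorption for amenable group actions*, Comm. Math. Phys. 361 (2018).

[WZ] W. Winter, J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009).
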